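\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

\title[Row lattices of generalized frieze patterns]{Row lattices of
generalized frieze patterns and their elementary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cokernel, determinant, elementary divisor, frieze pattern,
polygon dissection, Smith normal form}

\subjclass[2020]{05E99, 15A15, 15B36, 51M20}

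\begin{abstract}
Bessenrodt, Holm and J\o rgensen attached a matrix of path numbers to each
$d$-angulation of a polygon and found its determinant and Smith normal
form. We give a short proof of their theorem from the definition. A direct
count shows that each row of the matrix reads $x,x+y,\ldots,x+y,y$ on the
vertices of each $d$-gon. This makes the matrix block triangular after
column operations, which gives the determinant. It also shows that the sum
of a row over a $d$-gon is divisible by $d-1$. These congruences turn out
to define the row lattice, so the elementary divisors follow without
further computation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}

A frieze pattern is an array of positive integers, arranged in staggered
infinite rows between two rows of 1's, in which each diamond of
neighbouring entries has determinant~1. Conway and Coxeter \cite{CC}
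classified these patterns by the triangulations $\cT$ of a convex $n$-gon
$\cP_n$. Broline, Crowe and Isaacs \cite{BCI} interpreted all entries as
numbers of sequences of triangles of $\cT$. They collected these numbers in
an $n\times n$-matrix $M_\cT$, whose determinant depends on $n$ alone.

\begin{Theorem}[\cite{BCI}, Theorem 4]
Every triangulation $\cT$ of $\cP_n$ satisfies $\det M_\cT=-(-2)^{n-2}$.
\end{Theorem}

Bessenrodt, Holm and J\o rgensen \cite{BHJ} extended the construction to
$d$-angulations, that is, dissections into $d$-gons. The entry $m_{i,j}$ of
$M_\cT$ now counts the ways of choosing an incident $d$-gon at each vertex
passed on the counterclockwise walk from $i$ to $j$, where no $d$-gon may be
chosen more than $d-2$ times; see Definition~\ref{def:path}. Here is a
quadrangulation of the octagon together with its matrix.
\[
\begin{tikzpicture}[baseline=0pt]
  \foreach \k in {1,...,8}{
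    \coordinate (v\k) at ({45+45*\k}:1.5);
    \node at ({45+45*\k}:1.78) {\small \k};
  }
  \draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--cycle;
  \draw[thick] (v4)--(v1)--(v6);
  \node at (22.5:1) {$\al$};
  \node at (270:0.5) {$\beta$};
  \node at (157.5:1) {$\gamma$};
\end{tikzpicture}
\qquad
M_\cT=
\begin{pmatrix}
0&1&1&1&1&1&1&1\\
1&0&1&1&2&2&3&3\\
1&1&0&1&2&2&3&3\\
1&1&1&0&1&1&2&2\\
1&2&2&1&0&1&2&2\\
1&2&2&1&1&0&1&1\\
1&3&3&2&2&1&0&1\\
1&3&3&2&2&1&1&0
\end{pmatrix}
\]
Summing the second row over the vertices of $\al$, $\beta$ and $\gamma$
gives $9$, $6$ and $3$, respectively. All three sums are divisible by
$d-1=3$. Our proof rests on the fact that such congruences always hold and
that they characterize the integral combinations of the rows.

The purpose of this paper is to give a simple proof of the following
result. Parts (a) and (b) are the main theorem of \cite{BHJ}, namely
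Theorem~1.2 there. We have not seen part (c) stated before.

\begin{Theorem}\label{thm:main}
Let $\cT$ be a $d$-angulation of $\cP_n$, where $d\ge3$, $m\ge0$ and
$n=d+m(d-2)$.
\begin{enumerate}
\item[(a)] $\det M_\cT=(-1)^{n-1}(d-1)^{m+1}$.
\item[(b)] The Smith normal form of $M_\cT$ has $m+1$ diagonal entries
$d-1$ and $n-m-1$ diagonal entries $1$.
\item[(c)] A vector $z\in\Z^n$ is an integral combination of the rows of
$M_\cT$ if and only if $\sum_{v\in\al}z_v\equiv0\pmod{d-1}$ for every
$d$-gon $\al$ of $\cT$.
\end{enumerate}
\end{Theorem}

The proof in \cite{BHJ} first establishes the symmetry of $M_\cT$, by an
induction with three cases which compares paths with those in a smaller
polygon. The resulting recursion for the matrix is then reduced by row and
column operations. Finally, the Smith normal forms of two families of
auxiliary matrices are found by further inductions on their minors.

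We need neither the symmetry, nor the recursion for the matrix, nor row
operations, nor any auxiliary Smith normal form. In
Section~\ref{sec:paths} we count the paths from a fixed vertex to the
vertices of a fixed $d$-gon. In Section~\ref{sec:det} this one count gives
the determinant and the congruences in (c). The row lattice and the lattice
defined by the congruences then have the same index in $\Z^n$, and the
theorem follows. Section~\ref{sec:further}, which is not needed for the
theorem, recovers the symmetry in a few lines and treats arbitrary
dissections.
\smallskip

Several ingredients come from \cite{BHJ}. Our Theorem~\ref{thm:rule} is a
reformulation of the additive rule \cite[Theorem~3.3]{BHJ}, which for
triangles goes back to \cite{CC} and \cite{BCI}. We prove it directly, but
the alternative at the vertex $v_1$ in our proof, and the observation that
certain paths must use up whole $d$-gons, already occur in the proof of
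\cite[Theorem~2.4]{BHJ}. The column operation is that of
\cite[Section~4]{BHJ}. Reading a Smith normal form from a cokernel is
standard; see \cite{Stanley}. What we add is the explicit description of
this cokernel, which makes the remaining parts of the original argument
unnecessary.
\smallskip

Bessenrodt \cite{Bes} has carried the inductive method of \cite{BHJ} over to
arbitrary dissections with polynomial weights, obtaining a diagonal form
over a ring of Laurent polynomials. Holm and J\o rgensen \cite{HJ} have
proved a gluing formula for determinants of weak friezes over a field, also
by block triangularization; see \cite{CHJ} for a non-commutative version.
Their formula yields part (a) once the additive rule is known, but it does
not address the elementary divisors. For a single $d$-gon they extract the
factor $d-1$ by summing all rows \cite[Example~3.2]{HJ}, which is the case
$m=0$ of our congruences. For triangulations, versions of the determinant
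formula with coefficients are due to Baur and Marsh \cite{BM} and
Maldonado \cite{Mal}. None of these results is used below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting paths in higher angulations}
\label{sec:paths}

Throughout, $\cT$ is a $d$-angulation of $\cP_n$, regarded as a set of
$m+1$ $d$-gons, so that $n-2=(m+1)(d-2)$. The vertices are numbered
$1,\ldots,n$ counterclockwise. For vertices $i\ne j$, the \emph{arc} $(i,j)$
consists of the vertices strictly between $i$ and $j$ when going
counterclockwise from $i$ to $j$.

\begin{Definition}[\cite{BHJ}, Definition 2.1]\label{def:path}
For $i\ne j$, a \emph{$d$-path} from $i$ to $j$ is a choice of an incident
$d$-gon of $\cT$ at each vertex of $(i,j)$, such that no $d$-gon is used
more than $d-2$ times. We write $m_{i,j}$ for the number of these
$d$-paths, and we put $m_{i,i}=0$ and $M_\cT=(m_{i,j})_{1\le i,j\le n}$.
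\end{Definition}

The restriction of a $d$-path to a smaller arc is again a $d$-path. We say
that a $d$-path \emph{exhausts} a set of $d$-gons if it uses each of them
exactly $d-2$ times.

Let $\al\in\cT$ have vertices $v_1,\ldots,v_d$ in counterclockwise order,
starting anywhere and with indices modulo~$d$. Let $F_k$ be the set of
$d$-gons separated from $\al$ by the side $v_kv_{k+1}$; it is empty if this
side is a boundary edge of $\cP_n$. The sets $F_1,\ldots,F_d$ are disjoint
and their union is $\cT\setminus\{\al\}$. A vertex in $(v_k,v_{k+1})$ is
incident only to members of $F_k$, and $v_k$ is incident only to $\al$ and
to members of $F_{k-1}\cup F_k$.

\begin{Lemma}\label{lem:forced}
For $2\le k\le d$ there is exactly one $d$-path from $v_1$ to $v_k$. It
exhausts $F_1\cup\cdots\cup F_{k-1}$, uses $\al$ exactly $k-2$ times, and
uses nothing else.
\end{Lemma}

\begin{proof}
We use induction on the size of the arc $(v_1,v_k)$, for all $\al$ and $v_1$
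at once. If the arc is empty, then $k=2$ and $F_1=\emptyset$, and the claim
is clear.

Let $k\ge3$. By induction, the choices on each of the smaller arcs
$(v_l,v_{l+1})$, $1\le l<k$, are forced and exhaust $F_l$. This leaves only
$\al$ for $v_2,\ldots,v_{k-1}$. The forced choices do form a $d$-path,
because the $F_l$ are disjoint and $k-2\le d-2$.

If $k=2$ and the arc is not empty, then $v_1v_2$ is a diagonal. Apply the
previous paragraph to the $d$-gon on its other side, which has $v_1$ as its
first and $v_2$ as its $d$-th vertex. The resulting unique $d$-path exhausts
this $d$-gon and all those beyond its other sides, that is, it exhausts
$F_1$.
\end{proof}

The next result is all that we need to know about the matrix.

\begin{Theorem}\label{thm:rule}
Let $i$ be a vertex of $\cP_n$ and let $\al\in\cT$. List the vertices
$v_1,\ldots,v_d$ of $\al$ in the order in which they are met going
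counterclockwise from $i$, with $v_1=i$ if $i\in\al$. Then there are
integers $x,y$ such that
\[
(m_{i,v_1},\ldots,m_{i,v_d})=(x,\;x+y,\;\ldots,\;x+y,\;y).
\]
If $i\in\al$, this sequence is $(0,1,\ldots,1)$.
\end{Theorem}

\begin{proof}
For $i\in\al$ this is Lemma~\ref{lem:forced}. Otherwise $i\in(v_d,v_1)$,
and we put $x=m_{i,v_1}$. For $2\le k\le d$, a $d$-path from $i$ to $v_k$
has three parts: a $d$-path from $i$ to $v_1$, a $d$-gon $p$ chosen at
$v_1$, and the unique $d$-path from $v_1$ to $v_k$. The first part uses only
members of $F_d$. The third part uses no member of $F_d$, exhausts $F_1$,
and uses $\al$ exactly $k-2$ times. Hence there are two possibilities
for~$p$.

{\em Case~1:} $p\in F_d$. The first two parts then have no $d$-gon in common
with the third, so the number $y$ of such $d$-paths is independent of $k$.

{\em Case~2:} $p=\al$. Now $\al$ is used $k-1$ times and the first part is
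arbitrary. There are $x$ such $d$-paths if $k<d$, and none if $k=d$.
\end{proof}

\begin{Example}
In the octagon of Section~\ref{sec:introduction}, start from $i=2$. The
vertices of $\al$ are met in the order $6,7,8,1$, and the corresponding
entries of the second row are $2,3,3,1$. Of the three $4$-paths from $2$ to
$7$, the path $\gamma,\gamma,\beta,\beta$ belongs to Case~1, while
$\gamma,\gamma,\beta,\al$ and $\gamma,\beta,\beta,\al$ belong to Case~2.
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The determinant and the row lattice}
\label{sec:det}

We now prove Theorem~\ref{thm:main}. Starting from a boundary edge,
assemble $\cP_n$ by attaching the $d$-gons of $\cT$ one at a time, each
along a side which is already present. When $\al$ is attached along $ab$, it
contributes $d-2$ \emph{new} vertices; we call the vertices present before
this step \emph{old}. Order the rows and columns of $M_\cT$ by the time at
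which the vertices appear. This does not change the determinant.
\smallskip

(a) Let $\al$ be attached along $ab$ and let $v$ be one of its new vertices.
An old vertex $i\notin\al$ lies beyond the side $ab$, so that
$\{a,b\}=\{v_1,v_d\}$ in Theorem~\ref{thm:rule}. For $i\in\al$, row $i$
takes the value $1$ at all vertices of $\al$ other than $i$. Therefore
\begin{equation}\label{eq:column}
m_{i,v}-m_{i,a}-m_{i,b}=
\begin{cases}
\phantom{-}0&\text{if $i$ is old,}\\
-1&\text{if $i$ is a new vertex of $\al$ and $i\ne v$,}\\
-2&\text{if $i=v$.}
\end{cases}
\end{equation}
Working from the last $d$-gon back to the first, subtract columns $a$ and
$b$ from the column of each new vertex. By \eqref{eq:column} the result is
block lower triangular. Its diagonal blocks are
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for the starting
edge and $-(E+J)$ for each $d$-gon, where $E$ is the identity matrix and $J$
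the all-ones matrix of size $d-2$. As $J$ has eigenvalues $d-2,0,\ldots,0$,
we have $\det(E+J)=d-1$, and so
\[
\det M_\cT=-\bigl((-1)^{d-2}(d-1)\bigr)^{m+1}=(-1)^{n-1}(d-1)^{m+1}.
\]

(b) and (c) Let $R\subseteq\Z^n$ be the lattice spanned by the rows of
$M_\cT$, and consider the homomorphism
\[
\sigma\colon\Z^n\longrightarrow\bigl(\Z/(d-1)\Z\bigr)^{m+1},\qquad
z\longmapsto\Bigl(\,\sum_{v\in\al}z_v\Bigr)_{\al\in\cT}.
\]
It is surjective: each $d$-gon has a new vertex, so the sums can be
prescribed one after the other. Its kernel contains $R$, because by
Theorem~\ref{thm:rule} the sum of a row over a $d$-gon is $(d-1)(x+y)$. But
$R$ has index $|\det M_\cT|=(d-1)^{m+1}$ in $\Z^n$, and so does
$\ker\sigma$. Hence $R=\ker\sigma$, which is (c), and
\[
\Z^n/R\cong\bigl(\Z/(d-1)\Z\bigr)^{m+1}.
\]
The diagonal entries other than $1$ in the Smith normal form of $M_\cT$ are
the invariant factors of $\Z^n/R$. This proves (b). \qed

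%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetry and arbitrary dissections}
\label{sec:further}

The symmetry of $M_\cT$ corresponds to the glide symmetry of the associated
frieze pattern. It played no role above, and it is now a quick consequence.

\begin{Corollary}[\cite{BHJ}, Theorem 2.4]
We have $m_{i,j}=m_{j,i}$ for all vertices $i,j$.
\end{Corollary}

\begin{proof}
Assemble $\cP_n$ starting from a boundary edge at $i$, so that $i$ is old at
every step. Row $i$ takes the values $0$ and $1$ on this edge, and by
\eqref{eq:column} its other entries are determined by
$m_{i,v}=m_{i,a}+m_{i,b}$. This recursion does not involve the orientation
of the polygon. Applying it to the mirror image of $\cT$, we see that
$m_{i,j}$ is also the number of clockwise $d$-paths from $i$ to $j$. Read
backwards, these are the counterclockwise $d$-paths from $j$ to $i$.
\end{proof}

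\begin{Remark}
We never used that the pieces have equal size. Let $\cT$ be any dissection
of $\cP_n$ by non-crossing diagonals, and allow a piece $\al$ with $d_\al$
vertices to be used at most $d_\al-2$ times. With $d$ replaced by the size
of the piece under consideration, the same proofs show that $M_\cT$ is
symmetric and that
\[
\det M_\cT=(-1)^{n-1}\prod_{\al\in\cT}(d_\al-1),\qquad
\Z^n/R\cong\bigoplus_{\al\in\cT}\Z/(d_\al-1)\Z,
\]
where the isomorphism is again given by summing over the pieces. This
recovers the arithmetical theorem in \cite[Section~2]{Bes}.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
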